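\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Av}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Contractive projections in unitary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the 1-complemented subspaces of every separable symmetrically normed ideal $S^E$ of compact operators, with no convexity or smoothness assumption. Each of them is isometric to a sum of Cartan factors of rectangular, symmetric, anti-symmetric or spinorial type, under a norm which depends only on the singular values in each factor. The factors of rank at least two are embedded by weighted triple homomorphisms, and for such embeddings contractivity reduces to a condition on the sequence space $E$. The structure theorem holds over any atomic von Neumann algebra. It contains both the Arazy--Friedman theorem on Schatten spaces and the Kalton--Wood theorem on spaces with a 1-unconditional basis. The proof first exhausts the range by finite-dimensional eigenspaces of Hermitian operators. It then constructs a Jordan triple product on each eigenspace by averaging.
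\end{abstract}

\maketitle

{\it Keywords: Projections, complemented subspaces, unitary ideals, Jordan triples, Hermitian operators.

2020 Mathematics subject classification: Primary 47B10, 46B04; Secondary 46B28, 17C65.}

\section{Introduction}

A subspace of a Banach space is 1-complemented when it is the range of a contractive projection. There is a large literature on such subspaces in commutative spaces, surveyed in \cite{Randri}. Douglas (1965) and Ando (1966) showed that the contractive projections on $L^p$, $p\neq 2$, are essentially weighted conditional expectations \cite{Douglas,Ando}. Kalton and Wood (1976) found that, for sequence spaces, there is a structure theorem which does not depend on the particular norm: in a complex Banach space with a 1-unconditional basis, every 1-complemented subspace again has a 1-unconditional basis \cite{KW}.

For spaces of operators, the fundamental result is due to Arazy and Friedman. In two memoirs \cite{AF2,AF3} (1978, 1992), they proved that the 1-complemented subspaces of the Schatten space $S^p$, $p\neq 2$, are built from Cartan factors of the four classical types. Their description underlies the classification of the completely 1-complemented subspaces of $S^p$ by Le Merdy, Ricard and Roydor \cite{MRR}, and that of the positively 1-complemented ones by Boffy \cite{Boffy}, who also treats $p=2$. For the operator norm, Kaup \cite{Kaup}, Stach\'o \cite{Stacho}, and Friedman and Russo \cite{FR} showed that the range of a contractive projection carries a Jordan triple product. For work on general noncommutative $L^p$ spaces, see \cite{AR,A} and the recent papers \cite{A2,A3,Boffy2}.

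These descriptions rest on special features of the $p$-norm, such as the explicit form of its duality map, or on the holomorphic geometry of the operator unit ball. To our knowledge, no description was known for a general unitarily invariant norm, even on $n\times n$ matrices.

The purpose of this paper is to give one. We show that the Cartan factors of Arazy and Friedman govern the contractive projections on \emph{every} separable unitary ideal $S^E$. We work over an arbitrary atomic von Neumann algebra, so that spaces with a 1-unconditional basis are included. Theorem \ref{THM1} identifies the 1-complemented subspaces of these ideals up to isometry. They are exactly the sums of Cartan factors whose norm depends only on singular values. Theorem \ref{THM2} describes the position of the range and of the kernel, and Theorem \ref{THM3} gives a commutative criterion for contractivity. As consequences, we obtain a complete classification for a class of Orlicz ideals, which includes a new proof of the Arazy--Friedman theorem, and we reduce positive contractive projections on any $S^E$ to those listed in \cite{Boffy}. Non-atomic algebras are not considered.

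As in \cite{KW}, we start from the fact that the compression of a Hermitian operator by a contractive projection is Hermitian. There are then two main steps. First, if $g$ is a finite rank projection, the Hermitian operator $x\mapsto gx+xg$ has essential norm at most $1$, although it tends strongly to $2$ as $g$ increases. This gap produces many finite-dimensional 1-complemented subspaces of the range. Second, on such a subspace we project a triple product, in the spirit of \cite{Kaup,FR}. The result need not satisfy the Jordan identity, but its average over a compact group of isometries does. This averaging is borrowed from Simons' treatment of curvature tensors in holonomy theory \cite{Simons}.

All spaces are complex, and all Hilbert spaces are separable.

\subsection*{Structure of the paper}
\begin{itemize}
\item \textbf{Section \ref{secback}} introduces unitary ideals and collects what we need on Hermitian operators, together with a change of density lemma.
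\item \textbf{Section \ref{sectriples}} concerns Jordan triples and disjointness preserving maps defined on them.
\item \textbf{Section \ref{secmain}} contains the statements of the main results.
\item \textbf{Section \ref{secblocks}} constructs the finite-dimensional subspaces and their triple products.
\item \textbf{Section \ref{secglue}} assembles these subspaces and proves Theorem \ref{THM2}.
\item \textbf{Section \ref{secrest}} proves the converse statements and the corollaries.
\end{itemize}

\section{Unitary ideals and background}\label{secback}

Let $H=\bigoplus^2_\gamma H_\gamma$ be a Hilbertian direct sum, let $\M=\bigoplus^\infty_\gamma B(H_\gamma)\subset B(H)$, and let $\M^0$ be the set of finite rank operators in $\M$. We write $K(H)$ for the compact operators.

\begin{definition}
A unitary ideal over $\M$ is the completion $\E$ of $\M^0$ for a norm such that
\[\|axb\|\leq \|a\|_\infty\|x\|\|b\|_\infty,\qquad a,b\in\M,\ x\in\M^0,\]
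and such that rank one partial isometries have norm $1$.
\end{definition}

The last condition is only a normalization, obtained by rescaling each summand. For $\M=B(H)$, we get the separable symmetrically normed ideals $S^E$, where $E$ is a symmetric sequence space in which the finitely supported sequences are dense \cite{GK}. For $\M=\ell^\infty$, we get the spaces with a 1-unconditional basis.

Fix finite rank projections $g_n\in\M$ increasing to $1$. Since $\|x\|_\infty\leq\|x\|\leq\|x\|_1$ on $\M^0$, we have $g_nx\to x$ and $xg_n\to x$ for all $x\in\E$. Hence $\E$ may be regarded as a subspace of $\M\cap K(H)$. Every bounded functional on $\E$ has the form $x\mapsto\Tr(xy^*)$ for a unique $y\in\M$. We denote the space of these $y$ by $\E'$, and the dual norm by $\|y\|'$. For $x\in\E$ and $y\in\E'$, both $xy^*$ and $y^*x$ have trace norm at most $\|x\|\|y\|'$.

Following \cite{Boffy}, we call two operators $x,y$ \emph{disjoint} if $xy^*=0$ and $x^*y=0$. Two subspaces are \emph{operator-disjoint} if each element of one is disjoint from each element of the other. A compact operator has a unique expansion
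\[x=\sum_{s>0}s\,[x]_s,\]
where the $[x]_s$ are pairwise disjoint partial isometries of finite rank. Sums of disjoint operators are understood in the strong operator topology.

\medskip

A bounded operator $T$ on a Banach space $X$ is \emph{Hermitian} if its numerical range $\{\varphi(Tx):\|x\|=\|\varphi\|=\varphi(x)=1\}$ is real, or equivalently if $e^{itT}$ is an isometry for every real $t$. We refer to \cite{BD}. The set $\Her(X)$ of Hermitian operators is a closed real subspace of $B(X)$, stable under $(A,B)\mapsto i[A,B]$ and under conjugation by surjective isometries. The spectrum of an operator lies in the closure of its numerical range. If $P$ is a contractive projection, the numerical range of $PT|_{\Ran(P)}$ is contained in that of $T$.

On $\E$, the multiplications $L_a:x\mapsto ax$ and $R_a:x\mapsto xa$ are Hermitian for $a=a^*\in\M$. If $a\geq0$, their numerical ranges are nonnegative, because $e^{-tL_a}$ and $e^{-tR_a}$ are contractions for $t\geq0$.

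We write $\|T\|_e$ for the distance from $T$ to the compact operators on $X$. For $c>\|T\|_e$, the spectrum of $T$ has only finitely many points of modulus at least $c$, and their Riesz projections have finite rank \cite[Chapter XI]{GGK}.

For $\delta>0$, fix an even Schwartz function $f_\delta\geq0$ with integral $1$, whose Fourier transform has compact support in $(-\delta,\delta)$. By the spectral theory of groups of isometries \cite[Chapter 8]{Davies}, a Hermitian operator $T$ whose spectrum does not meet $(-\delta,\delta)$ satisfies
\begin{equation}\label{arveson}
\int f_\delta(t)e^{itT}\,dt=0.
\end{equation}

\begin{lemma}\label{average}
Let $T\in\Her(X)$, and let $\Lambda$ be a finite set of real numbers larger than $\|T\|_e$. Let $p_\lambda$ be the Riesz projection of $T$ at $\lambda\in\Lambda$, which is $0$ if $\lambda$ is not in the spectrum. The following hold for $\delta$ small enough.
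\begin{enumerate}
\item We have $p_\lambda=\int f_\delta(t)e^{it(T-\lambda)}\,dt$. This is a contractive projection onto $\Ker(T-\lambda)$.
\item The map $\Av(A)=\int f_\delta(t)e^{itT}Ae^{-itT}\,dt$ preserves $\Her(X)$, does not increase $\|\cdot\|$ or $\|\cdot\|_e$, and satisfies $\Av(A)p_\lambda=p_\lambda\Av(A)=p_\lambda Ap_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the finite-dimensional space $\Ran(p_\lambda)$, the operator $i(T-\lambda)$ is nilpotent and generates a bounded group, so it vanishes. On $\Ker(p_\lambda)$, we apply (\ref{arveson}) to $T-\lambda$. This proves (1). Since $e^{itT}p_\lambda=p_\lambda e^{itT}=e^{it\lambda}p_\lambda$ and $f_\delta$ is even, (1) gives the identities in (2). The other assertions hold because $\Av$ is an average of conjugations by isometries.
\end{proof}

The next lemma will relate the range of a projection to the range of its adjoint.

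\begin{lemma}\label{density}
Let $X_0$ be a linear subspace of $\M\cap K(H)$, and let $\kappa:X_0\to\M$ be a linear map with $z\kappa(z)^*\geq0$ and $\kappa(z)^*z\geq0$ for all $z\in X_0$. There are two families $(l_t)_{t\geq0}$ and $(r_t)_{t\geq0}$, each consisting of mutually orthogonal projections of $\M$, such that for all $z\in X_0$,
\begin{equation}\label{eqdensity}
z_t:=l_tz=zr_t,\qquad z=\sum_{t\geq0}z_t,\qquad l_t\kappa(z)=\kappa(z)r_t=tz_t.
\end{equation}
\end{lemma}
\begin{proof}
By polarization,
\begin{equation}\label{polar}
\kappa(w)z^*=w\kappa(z)^*,\qquad \kappa(w)^*z=w^*\kappa(z),\qquad z,w\in X_0.
\end{equation}
Fix $z$ and put $y=\kappa(z)$. Then $yz^*z=zy^*z=zz^*y$, so the positive operator $z^*y=y^*z$ commutes with $z^*z$. Choose an orthonormal basis $(\eta_k)$ of $\Ker(z)^\perp$ with
\[z^*z\eta_k=s_k^2\eta_k,\qquad y^*z\eta_k=t_ks_k^2\eta_k,\qquad s_k>0,\ t_k\geq0,\]
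and set $\xi_k=s_k^{-1}z\eta_k$. Then $y^*\xi_k=t_ks_k\eta_k$. The first identity in (\ref{polar}), applied to $\xi_k$, and then the second one, applied to $\eta_k$, give
\begin{equation}\label{eigen}
\kappa(w)\eta_k=t_kw\eta_k,\qquad \kappa(w)^*\xi_k=t_kw^*\xi_k,\qquad w\in X_0.
\end{equation}
Suppose that $\eta'$ is obtained in the same way from another element of $X_0$, with parameter $t'$. Then
\[t's_k\langle\eta',\eta_k\rangle=t'\langle z\eta',\xi_k\rangle=\langle y\eta',\xi_k\rangle=t_ks_k\langle\eta',\eta_k\rangle.\]
Thus vectors $\eta$ with different parameters are orthogonal, and the same holds for the vectors $\xi$.

Let $r_t$ (resp. $l_t$) project onto the closed span of all the $\eta_k$ (resp. $\xi_k$) with $t_k=t$, as $z$ runs over $X_0$. These projections belong to $\M$, being suprema of joint spectral projections of the pairs $(z^*z,y^*z)$ (resp. $(zz^*,zy^*)$). The formulas (\ref{eqdensity}) follow from the Schmidt decomposition of $z$ and from (\ref{eigen}).
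\end{proof}

\section{Results on Jordan triples}\label{sectriples}

A \emph{positive triple} is a finite-dimensional Hilbert space $Z$ with a product $\{x,y,z\}=D(x,y)z$, symmetric and bilinear in $(x,z)$ and conjugate linear in $y$, which has the following properties. Each $D(x,x)$ is a positive operator, $\{x,x,x\}\neq0$ for $x\neq0$, and the Jordan identity holds:
\begin{equation}\label{jordan}
D(a,b)\{x,y,z\}=\{D(a,b)x,y,z\}-\{x,D(b,a)y,z\}+\{x,y,D(a,b)z\}.
\end{equation}
These are the positive Hermitian Jordan triple systems, equipped with an invariant inner product. By polarization, (\ref{jordan}) says exactly that each $iD(a,a)$ is a derivation. Also by polarization, the product is determined by the map $z\mapsto\{z,z,z\}$. Since $D(x,y)^*=D(y,x)$, we have
\begin{equation}\label{symm}
\langle\{x,y,z\},w\rangle=\overline{\langle\{y,x,w\},z\rangle}=\langle\{x,w,z\},y\rangle=\langle\{z,w,x\},y\rangle.
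\end{equation}

We call $x,y\in Z$ \emph{disjoint} if $D(x,y)=0$. A \emph{tripotent} is an element with $\{e,e,e\}=e$. It is \emph{minimal} if $e\neq0$ and $\{e,Z,e\}=\Cdb e$. Let $\Inn(Z)$ be the connected group of automorphisms generated by the operators $e^{iD(x,x)}$. We use the following classical facts, for which we refer to \cite{Loos}.
\begin{itemize}
\item[(T1)] $Z$ is the orthogonal direct sum of its simple ideals, which are pairwise disjoint. They are the minimal nonzero subspaces invariant under all $D(x,y)$. Every derivation of $Z$ is a real linear combination of operators $iD(x,x)$.
\item[(T2)] If $Z$ is simple, all maximal families of pairwise disjoint minimal tripotents have the same cardinality, the \emph{rank} of $Z$. Each $z$ can be written as $\sum_js_j(z)e_j$ for such a family, with unique \emph{singular values} $s_1(z)\geq s_2(z)\geq\cdots\geq0$. Two elements with the same singular values lie in the same orbit of $\Inn(Z)$.
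\item[(T3)] If $e$ is a minimal tripotent and $Z_k=\Ker(2D(e,e)-k)$, then $Z=Z_2\oplus Z_1\oplus Z_0$ and $\{Z_i,Z_j,Z_k\}\subset Z_{i-j+k}$. Here $Z_2=\Cdb e$, and $Z_0$ is the set of elements disjoint from $e$.
\end{itemize}

Spaces of operators carry the product $\{x,y,z\}=\frac12(xy^*z+zy^*x)$. A nonzero triple homomorphism from a simple positive triple into $B(H)$ is injective, and by (T2) it is isometric for the norm $s_1$.

\begin{lemma}\label{tangent}
Let $Z$ be a simple positive triple of rank at least two, and let $e$ be a minimal tripotent. Then $\{Z,Z,Z_0\}$ spans $Z_1\oplus Z_0$.
\end{lemma}
\begin{proof}
The span contains $Z_0$ by (T2). By (\ref{symm}), its orthogonal complement consists of the elements disjoint from all of $Z_0$, so this complement contains $e$. Suppose that it also contains a nonzero $v\in Z_1$. In what follows, $u,u'\in Z_1$ and $n,n'\in Z_0$ are arbitrary.

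The element $\{v,e,u\}$ lies in $Z_0$, and $\langle\{v,e,u\},n\rangle=\langle\{v,n,u\},e\rangle=0$. Hence $D(v,e)u=0$. Also $D(e,v)n=\{n,v,e\}=0$. By (\ref{jordan}),
\[D(v,e)\{u,n,u'\}=0.\]
Since $\{u,n,u'\}\in\Cdb e$ and $D(v,e)e=v/2\neq0$, we get $\{u,n,u'\}=0$. By (\ref{symm}), the element $\{e,u,n\}\in Z_1$ is then orthogonal to every $u'$, so it vanishes. We apply $D(u,e)$ to it and use (\ref{jordan}) and (T3):
\[0=\tfrac12\{u,u,n\}-\{e,\{e,u,u\},n\}+\{e,u,\{u,e,n\}\}=\tfrac12\{u,u,n\}.\]
By polarization $\{u,u',n\}=0$, and then (\ref{symm}) gives $\{u,n',n\}=0$.

We have shown that $\{Z_2,Z_1,Z_0\}=\{Z_1,Z_0,Z_0\}=0$, and $\{Z_2,Z_0,Z_0\}=0$ by (T3). Therefore $Z_0$ is invariant under all $D(x,y)$. As $0\neq Z_0\neq Z$, this contradicts (T1).
\end{proof}

Results of the following kind are known for $JB^*$-algebras \cite{Burgos} and for rectangular matrices \cite{Li}. We give a proof which covers all factors at once.

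\begin{proposition}\label{preserver}
Let $Z$ be a simple positive triple of rank at least two. Let $z\mapsto\hat z$ be a linear map from $Z$ into $K(H)$ which takes disjoint elements to disjoint operators. There are triple homomorphisms $\pi_s:Z\to K(H)$, $s>0$, with pairwise operator-disjoint ranges, such that
\[\hat z=\sum_{s>0}s\,\pi_s(z),\qquad z\in Z.\]
They are unique, since $\pi_s(u)=[\hat u]_s$ for every tripotent $u$.
\end{proposition}
\begin{proof}
Scale the inner product so that minimal tripotents have length $1$. Let $e$ be one of them, let $n\in Z_0$, and let $A=D(a,a)$ with $a\in Z$. The elements $e^{itA}e$ and $e^{itA}n$ are disjoint for all real $t$. Differentiating at $0$ gives
\[\widehat{Ae}\;\hat n^*=\hat e\,(\widehat{An})^*.\]
Multiplying on the right by $\hat e$, we get $\hat e(\widehat{An})^*\hat e=0$. By Lemma \ref{tangent}, $\hat e\hat x^*\hat e=0$ for every $x$ orthogonal to $e$. Thus
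\begin{equation}\label{exe}
\hat e\hat x^*\hat e=\langle e,x\rangle\,\hat e\hat e^*\hat e,\qquad x\in Z.
\end{equation}

Let $f$ be another minimal tripotent. Computing $\hat e^*\hat f\hat e^*\hat f$ by means of (\ref{exe}), first for $e$ and then for $f$, we obtain
\[\langle f,e\rangle\,(\hat e^*\hat e)(\hat e^*\hat f)=\langle f,e\rangle\,(\hat e^*\hat f)(\hat f^*\hat f).\]
The real analytic function $k\mapsto\langle ke,e\rangle$ is nonzero on a dense subset of $\Inn(Z)$. By (T2) and continuity, $|\hat e|^2\hat e^*\hat f=\hat e^*\hat f|\hat f|^2$ for all minimal tripotents $e,f$. Multiplying by spectral projections of $|\hat e|$ on the left and of $|\hat f|$ on the right gives the first of the relations
\[[\hat e]_s^*[\hat f]_{s'}=0,\qquad [\hat e]_s[\hat f]_{s'}^*=0,\qquad s\neq s'.\]
The second one follows in the same way from $\hat e\hat f^*\hat e\hat f^*$.

Let $\lambda_s$ and $\rho_s$ be the suprema of the left and right supports of $[\hat e]_s$ over all minimal tripotents $e$. Each of the two families consists of mutually orthogonal projections. Since minimal tripotents span $Z$, the formula
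\[\pi_s(z)=s^{-1}\lambda_s\hat z=s^{-1}\hat z\rho_s\]
defines linear maps with pairwise operator-disjoint ranges, and $\hat z=\sum_s s\pi_s(z)$. Each $\pi_s$ preserves disjointness and takes minimal tripotents to partial isometries. By (T2), $\pi_s(\{z,z,z\})=\pi_s(z)\pi_s(z)^*\pi_s(z)$, so $\pi_s$ is a triple homomorphism.
\end{proof}

\begin{definition}
An elementary factor is one of the following nonzero spaces of operators:
\begin{enumerate}
\item the compact operators between two Hilbert spaces (rectangular type);
\item the compact symmetric matrices on $\ell^2_I$;
\item the compact anti-symmetric matrices on $\ell^2_I$;
\item the space $\spn\{1,w_1,\ldots,w_m\}$, where $m\geq2$ and the $w_k$ are anticommuting self-adjoint unitary matrices (spinorial type).
\end{enumerate}
\end{definition}

Let $J$ be an elementary factor, and let $J^0$ be the set of its finite rank elements. The minimal tripotents of $J$ form a connected set, so they have a common rank $m$ as operators. Every $z\in J$ has an expansion $\sum_js_j(z)e_j$ as in (T2). Its nonzero singular values $s_j(z)$ are the usual ones, with multiplicities divided by $m$. In particular,
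\begin{equation}\label{weyl}
|s_j(z)-s_j(z')|\leq\|z-z'\|_\infty.
\end{equation}
The rank of $J$ is defined as in (T2), and may be infinite. The factors of rank one are, up to isomorphism, the Hilbert spaces with the product $\frac12(\langle x,y\rangle z+\langle z,y\rangle x)$.

By a theorem of Bunce and Chu \cite[Section 3]{BC}, a $JB^*$-triple which is the closed span of its minimal tripotents is a $c_0$-sum of ideals, each of which is the closed span of the minimal tripotents of a Cartan factor. This applies to any closed subtriple of $K(H)$, whose tripotents have finite rank. The exceptional factors do not embed in $B(H)$. Infinite-dimensional spin factors do not embed in $K(H)$, because a spin factor $C$ equals $\{u,C,u\}$ for some tripotent $u$. Hence \emph{every closed subtriple of $K(H)$ is isomorphic to a $c_0$-sum of elementary factors}.

\begin{lemma}\label{chain}
Let $Z=\bigcup_nI_n$, where each $I_n$ is a simple positive triple and a subtriple of $I_{n+1}$. Assume that all the $I_n$ have rank one, or that there is a nonzero triple homomorphism $\pi:Z\to K(H)$. Then $Z$ can be identified with a subtriple of $J^0$, for some elementary factor $J$, in such a way that:
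\begin{enumerate}
\item for large $n$, the minimal tripotents of $I_n$ are minimal in $J$;
\item every $z\in J^0$ is a limit of elements of $Z$ having the same singular values as $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, take the Hilbert space completion of $Z$. In the second case, $\pi$ is injective and $J=\overline{\pi(Z)}$ is a $c_0$-sum of elementary factors. The projection onto one summand is nonzero on $I_n$ for large $n$. It is therefore isometric on these $I_n$, hence on $J$, so there is only one summand. Since $Z$ is spanned by tripotents, $Z\subset J^0$.

The elements of $\Inn(I_n)$ extend to automorphisms of $J$. So every minimal tripotent of $I_n$ is a sum of the same number $\mu_n$ of disjoint minimal tripotents of $J$. For large $n$, some $w\in I_n$ is at distance less than $1/2$ from a minimal tripotent of $J$. By (\ref{weyl}), $s_1(w)>s_2(w)$ in $J$, which forces $\mu_n=1$. This proves (1).

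For (2), let $\varepsilon$ be smaller than all nonzero singular values of $z$. Choose $w=\sum_js_j(w)e_j$ with $e_j\in I_n$, $n$ large, and $\|w-z\|_\infty<\varepsilon$. By (\ref{weyl}), the element $\sum_js_j(z)e_j\in I_n$ has the same singular values as $z$ and is within $2\varepsilon$ of $z$.
\end{proof}

\section{Description of the 1-complemented subspaces of unitary ideals}\label{secmain}

\begin{definition}
Let $(J_i)$ be a countable family of elementary factors. Consider a norm on the algebraic direct sum $\bigoplus_iJ_i^0$ such that $\|(z_i)\|=\|(z_i')\|$ whenever $z_i$ and $z'_i$ have the same singular values for every $i$. The completion is called a Cartan space.
\end{definition}

\begin{theorem}\label{THM1}
A Banach space is isometric to a 1-complemented subspace of a unitary ideal over some $\M$ if and only if it is isometric to a Cartan space. In particular, every 1-complemented subspace of $S^E$, and every 1-complemented subspace of a Cartan space, is isometric to a Cartan space.
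\end{theorem}

The direct implication is contained in the following description of the projection itself. When the norm is not strictly convex or not smooth, a contractive projection may have an inessential part, as it does on $K(H)$ and on $S^1$ \cite{AF2}. The first assertion removes this part.

\begin{theorem}\label{THM2}
Let $P$ be a contractive projection on a unitary ideal $\E$ over $\M$, and let $X=\Ran(P)$. There exist projections $l,r\in\M$, and countable families of elementary factors $J_i$, of nonzero bounded linear maps $\pi_{ik}:J_i\to\M\cap K(H)$ and of numbers $\alpha_{ik},\beta_{ik}>0$, with the following properties.
\begin{enumerate}
\item For $x\in X$, we have $lx=xr$ and $P(lxr)=x$. Hence
\[P_0(x)=lP(lxr)r\]
is a contractive projection on $\E$, whose range $lXr$ is isometric to $X$. If $\E$ is strictly convex, then $lXr=X$. If $\E$ is also smooth, then $P_0=P$.
\item The spaces $\pi_{ik}(J_i)$ are pairwise operator-disjoint. If $J_i$ has rank at least two, every $\pi_{ik}$ is an injective triple homomorphism.
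\item The maps $\Phi_i=\sum_k\alpha_{ik}\pi_{ik}$ and $\Psi_i=\sum_k\beta_{ik}\pi_{ik}$ take $J_i^0$ into $\E$ and $\E'$ respectively, and
\begin{equation}\label{ranker}
\begin{split}
\Ran(P_0)&=\overline{\spn}\,\bigcup_i\Phi_i(J_i^0),\\
\Ker(P_0)&=\{x\in\E:\ \Tr(x\Psi_i(w)^*)=0\text{ for all $i$ and all }w\in J_i^0\}.
\end{split}
\end{equation}
\item The expression $\|\sum_i\Phi_i(z_i)\|$ is a norm on $\bigoplus_iJ_i^0$ which depends only on the singular values of the $z_i$.
\end{enumerate}
\end{theorem}

The rank condition in (2) cannot be dropped, because every closed subspace of $S^2$ is 1-complemented. By (4), a factor of rank one contributes a subspace isometric to a Hilbert space.

We now take $\E=S^E$ and ask which data of this kind do come from a contractive projection. Suppose that we are given elementary factors $J_i$, injective triple homomorphisms $\pi_{ik}:J_i\to K(H)$ with pairwise operator-disjoint ranges, and numbers $\alpha_{ik},\beta_{ik}>0$. Let $m_{ik}$ be the rank of $\pi_{ik}(e)$ for a minimal tripotent $e\in J_i$. Choose pairwise disjoint sets $\Omega_{ijk}$ of coordinates of $E$ with $|\Omega_{ijk}|=m_{ik}$, where $j$ runs over a set whose cardinality is the rank of $J_i$. Put
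\[a_{ij}=\sum_k\alpha_{ik}1_{\Omega_{ijk}},\qquad b_{ij}=\sum_k\beta_{ik}1_{\Omega_{ijk}}.\]
Assume that $a_{ij}\in E$ and $b_{ij}\in E^*$, as (3) requires. Rescale each $\Psi_i$ so that $\langle a_{ij},b_{ij}\rangle=1$.

\begin{theorem}\label{THM3}
In this situation, the two spaces on the right of (\ref{ranker}) are the range and the kernel of a contractive projection on $S^E$ if and only if the averaging operator
\[R(\xi)=\sum_{i,j}\langle\xi,b_{ij}\rangle\,a_{ij},\]
defined on finitely supported sequences, is a contraction on $E$.
\end{theorem}

For many ideals the factors of rank one are rigid as well, and then Theorems \ref{THM2} and \ref{THM3} describe all the projections $P_0$.

\begin{corollary}\label{orlicz}
Let $\phi$ be a $C^1$ Orlicz function, positive on $(0,\infty)$, with $\phi(1)=1$ and with $\phi'(s)/s$ strictly monotone. Let $E$ be the closure of the finitely supported sequences in $\ell^\phi$, with the Luxemburg norm. Then, in Theorem \ref{THM2} for $S^E$, all the maps $\pi_{ik}$ can be chosen to be injective triple homomorphisms.
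\end{corollary}

Finally, the positive contractive projections on an arbitrary $S^E$ are obtained by a change of density from those on $S^2$, which are classified in \cite{Boffy}. For related changes of density between $L^p$ spaces, see \cite{AR} and \cite[Section 6]{Boffy}.

\begin{corollary}\label{positive}
Let $P$ be a positive contractive projection on $S^E$. Then we may take $l=r$. Moreover, there are mutually orthogonal projections $(l_t)_{t>0}$ with sum $l$, and a positive contractive projection $Q$ on $S^2(lH)$, such that each $l_t$ commutes with $\Ran(P)$ and with $\Ran(Q)$, and
\[P_0(x)=d^{-1/4}\,Q(d^{1/4}xd^{1/4})\,d^{-1/4},\qquad d=\sum_{t>0}t\,l_t.\]
The formula holds for every finite rank operator $x$ supported on both sides by a finite sum of the $l_t$, and it is read on each diagonal block $l_tB(H)l_t$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Corollary \ref{orlicz} applies to $\phi(s)=s^p$, $1\leq p\neq2<\infty$. On $\ell^p$, the operator $R$ is contractive exactly when, for each $i$, $(\beta_{ik})_k$ is proportional to $(\alpha_{ik}^{p-1})_k$. This is the theorem of Arazy and Friedman, stated in terms of triple homomorphisms. The six matrix forms recalled in \cite{MRR,Boffy} correspond to the possible triple embeddings of the elementary factors, see \cite{AF2,BFT}.
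\item A commutative algebra contains no factor of rank at least two. So for $\M=\ell^\infty$ all the $J_i$ are Hilbert spaces, and orthonormal bases of the $J_i$ together give a 1-unconditional basis of $X$. This is the theorem of Kalton and Wood.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{THM2}, the finite-dimensional pieces}\label{secblocks}

In this section and the next one, $P$ is a contractive projection on $\E$, $X=\Ran(P)$ and $\h=\Her(X)$. For projections $p,q$ on $X$, we write $p\leq q$ when $pq=qp=p$.

\subsection{Exhaustion of the range}

We say that a bounded sequence $(A_n)$ in $\h$ is \emph{exhausting} if $A_n\to2$ strongly and $\limsup_n\|A_n\|_e\leq1$.

\begin{lemma}\label{gap}
The sequence $A_n=P(L_{g_n}+R_{g_n})|_X$ is exhausting.
\end{lemma}
\begin{proof}
Each $A_n$ is Hermitian with norm at most $2$, and $A_n\to2$ strongly. With the unitary $v_n=2g_n-1$, we have
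\[L_{g_n}+R_{g_n}=\tfrac12(1-L_{v_n}R_{v_n})+2L_{g_n}R_{g_n}.\]
The first term is a contraction on $\E$, and the second one has finite rank.
\end{proof}

\begin{definition}
A block is a projection $p$ on $X$ which is the Riesz projection at $2$ of some $T\in\h$ with $\|T\|_e<2$. We say that $T$ defines $p$.
\end{definition}

By Lemma \ref{average}, a block is a contractive projection onto the finite-dimensional space $\Ker(T-2)$. The next lemma allows us to put several eigenspaces into a single block.

\begin{lemma}\label{merge}
Let $T\in\h$ and $\Lambda$ be as in Lemma \ref{average}, and let $q=\sum_{\lambda\in\Lambda}p_\lambda$. There is an exhausting sequence $(G_n)$ with $G_nq=qG_n=2q$ for all $n$. In particular, there is a block $p\geq q$.
\end{lemma}
\begin{proof}
Let $B_n=\Av(A_n)$, with $\Av$ as in Lemma \ref{average}. These operators commute with $q$, and by dominated convergence they form an exhausting sequence. The real span $W$ of the operators $B_nq$ lies in the finite-dimensional space $qB(X)q$. So it contains their limit $2q$. Choose a real linear map $\sigma$ from $W$ into the real span of the $B_n$, with $\sigma(w)q=w$ for all $w\in W$. Put
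\[G_n=B_n+\sigma(2q-B_nq).\]
Then $G_nq=qG_n=2q$. Since $W$ is finite-dimensional, $\|G_n-B_n\|\to0$, so $(G_n)$ is exhausting. For large $n$, the operator $G_n$ defines a block $p$, and $p\geq q$ by Lemma \ref{average} (1).
\end{proof}

\begin{proposition}\label{exhaust}
There are blocks $p_1\leq p_2\leq\cdots$ which converge strongly to the identity of $X$.
\end{proposition}
\begin{proof}
The space $X$ is separable, blocks are contractive, and $0$ is a block. So it suffices to prove the following: given a block $p$, a vector $x\in X$ and $\varepsilon>0$, there is a block $p'\geq p$ whose range contains a vector within $\varepsilon$ of $x$.

Let $(G_n)$ be given by Lemma \ref{merge} for $q=p$, and put
\[x_n=\int f_{1/2}(t)e^{it(G_n-2)}x\,dt.\]
Since $\|e^{it(G_n-2)}x-x\|\leq|t|\,\|(G_n-2)x\|$, we have $x_n\to x$. Fix $n$ with $\|x_n-x\|<\varepsilon$ and $\|G_n\|_e<3/2$. Let $q'$ be the sum of the Riesz projections of $G_n$ at the finitely many points of its spectrum in $[3/2,5/2]$. Then $q'\geq p$. By (\ref{arveson}), applied on $\Ker(q')$, we have $x_n\in\Ran(q')$. A second application of Lemma \ref{merge} gives a block $p'\geq q'$.
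\end{proof}

If $p\leq p'$ are blocks, an operator defining $p$ need not commute with $p'$. We now correct this. The operator $A$ in the proof is the generator used in the quasi-adiabatic continuation of \cite{HW}.

\begin{lemma}\label{nested}
Let $p\leq p'$ be blocks. There is $G\in\h$, commuting with $p$ and $p'$, such that $\Ker(G-2)=\Ran(p)$.
\end{lemma}
\begin{proof}
Let $T$ and $T'$ define $p$ and $p'$, and put $T_s=(1-s)T'+sT$. We have $T_sp=pT_s=2p$. The set $\{s\in\Cdb:\|T_s\|_e<2\}$ is open and convex, and it contains $[0,1]$. On this set, the restrictions of $T_s-2$ to $\Ker(p)$ form an analytic family of Fredholm operators, which is invertible at $s=1$. By the analytic Fredholm theorem \cite[Chapter XI]{GGK}, it is invertible outside a set with no accumulation point in the domain. Hence
\[\Ker(T_s-2)=\Ran(p)\quad\text{for all small }s>0.\]

Let $\mathfrak l$ be the real Banach space of elements of $\h$ commuting with $p$. Let $\mathfrak l'\subset\mathfrak l$ consist of those which also commute with $p'$. Consider the smooth map
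\[\Theta:\mathfrak l\times\mathfrak l'\to\mathfrak l,\qquad\Theta(A,B)=e^{iA}Be^{-iA}.\]
Its derivative at $(0,T')$ is $(A,B)\mapsto i[A,T']+B$. This derivative is onto. Indeed, let $\Av$ and $\delta$ be given by Lemma \ref{average} for $T'$ and $\Lambda=\{2\}$. For $C\in\mathfrak l$, we have $\Av(C)\in\mathfrak l'$ and
\[C-\Av(C)=i[A,T'],\quad\text{where}\quad A=\int f_\delta(t)\int_0^te^{iuT'}Ce^{-iuT'}\,du\,dt\in\mathfrak l.\]
By Graves' surjection theorem \cite{Graves}, the image of $\Theta$ contains a neighbourhood of $T'$. So for small $s>0$ we can write $T_s=e^{iA}Ge^{-iA}$, with $A\in\mathfrak l$ and $G\in\mathfrak l'$. Then $\Ker(G-2)=e^{-iA}\Ran(p)=\Ran(p)$.
\end{proof}

\subsection{The triple product on a block}

Let $p$ be a block and let $F=\Ran(p)$. We put $\h_F=\{pA|_F:A\in\h\}\subset\Her(F)$. By Lemma \ref{average} (2),
\begin{equation}\label{lift}
\h_F=\{A|_F:\ A\in\h,\ Ap=pA\}.
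\end{equation}
Hence $\h_F$ is stable under $(A,B)\mapsto i[A,B]$.

\begin{lemma}\label{kappa}
Give $F$ an inner product for which all elements of $\h_F$ are self-adjoint. Define a linear map $\kappa:F\to\E'$ by
\begin{equation}\label{defkappa}
\Tr(x\kappa(w)^*)=\langle pPx,w\rangle,\qquad x\in\E,\ w\in F.
\end{equation}
Then $z\kappa(z)^*\geq0$ and $\kappa(z)^*z\geq0$ for all $z\in F$. If $\langle Az,w\rangle=0$ for all $A\in\h_F$, then $z\kappa(w)^*=0$ and $\kappa(w)^*z=0$.
\end{lemma}
\begin{proof}
Let $a\in\M$ be positive. The operators $pPL_a|_F$ and $pPR_a|_F$ belong to $\h_F$ and have nonnegative spectrum. So they are positive for the inner product. All the assertions follow from the identities
\[\Tr(az\kappa(w)^*)=\langle pPL_az,w\rangle,\qquad\Tr(a\kappa(w)^*z)=\langle pPR_az,w\rangle.\qedhere\]
\end{proof}

\begin{definition}
An admissible structure on $F$ is an inner product and a triple product making $F$ a positive triple, such that:
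\begin{enumerate}
\item $D(x,x)\in\h_F$ for every $x\in F$;
\item every $A\in\h_F$ is self-adjoint, and $iA$ is a derivation.
\end{enumerate}
\end{definition}

\begin{proposition}\label{simons}
The range of every block has an admissible structure.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be the closed group generated by the $e^{iA}$, $A\in\h_F$. It is a compact group of isometries of $F$, and it normalizes $\h_F$. Choose a $\mathcal G$-invariant inner product, and let $\kappa$ be as in Lemma \ref{kappa}. Define
\begin{align*}
[x,y,z]&=\tfrac12\,pP\big(x\kappa(y)^*z+z\kappa(y)^*x\big),\\
\{x,y,z\}&=\int_{\mathcal G}k^{-1}[kx,ky,kz]\,dk.
\end{align*}
Both products are symmetric and bilinear in $(x,z)$, and conjugate linear in $y$.

Fix $x\neq0$. The operators $a=x\kappa(x)^*$ and $b=\kappa(x)^*x$ are positive. Hence $z\mapsto[x,x,z]=\frac12pP(L_a+R_b)z$ is a positive element of $\h_F$. Moreover
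\[\langle[x,x,x],x\rangle=\Tr(a^2)>0,\]
because $\Tr(a)=\langle x,x\rangle>0$. Averaging, we see that $D(x,x)$ is a positive element of $\h_F$ and that $\{x,x,x\}\neq0$.

By construction, $\mathcal G$ acts by automorphisms of $\{\cdot,\cdot,\cdot\}$. So $iA$ is a derivation for every $A\in\h_F$. This applies to $A=D(x,x)$, and gives the Jordan identity.
\end{proof}

\begin{lemma}\label{unique}
For an admissible structure on $F$, the following hold.
\begin{enumerate}
\item The simple ideals are the minimal nonzero $\h_F$-invariant subspaces. The orthogonal projections onto them belong to $\h_F$ and commute with $\h_F$.
\item Two elements $z,w$ are disjoint if and only if $\langle Az,w\rangle=0$ for all $A\in\h_F$.
\item The admissible structures are exactly those obtained from the given one by multiplying, on each simple ideal, the inner product and the triple product by two positive constants.
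\end{enumerate}
\end{lemma}
\begin{proof}
By (T1), $\h_F$ is the real span of the $D(x,x)$, and $i\h_F$ is the set of all derivations. Now (1) follows from (T1), and (2) follows from (\ref{symm}).

The rescalings in (3) clearly preserve admissibility. Conversely, two admissible structures have the same simple ideals by (1). On each ideal, their inner products are proportional by Schur's lemma, so we may assume that they coincide. By (2), the two structures then have the same disjoint pairs. The nonzero multiples of minimal tripotents are the nonzero elements which are not sums of two nonzero disjoint elements, so they also coincide. By (T2), we can rescale both triple products so that all minimal tripotents have length $1$. The two products then have the same minimal tripotents. By (T2) again, they have the same map $z\mapsto\{z,z,z\}$, so they are equal.
\end{proof}

\begin{lemma}\label{restrict}
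Let $p\leq p'$ be blocks with ranges $F\subset F'$, and give $F'$ an admissible structure. Then $F$ is a subtriple, the induced structure is admissible, and $p|_{F'}$ is an orthogonal projection. Each simple ideal of $F$ lies in a simple ideal of $F'$.
\end{lemma}
\begin{proof}
Let $G$ be given by Lemma \ref{nested}. Then $G|_{F'}\in\h_{F'}$, and $p|_{F'}$ is its spectral projection at $2$, which is orthogonal. Since $iG|_{F'}$ is a derivation, for $x,y,z\in F$ we have
\[G\{x,y,z\}=(2-2+2)\{x,y,z\}.\]
So $F$ is a subtriple. As $pp'=p$, we have $p\h_{F'}|_F=\h_F$, and in particular $D(x,x)|_F\in\h_F$ for $x\in F$. By (\ref{lift}), every element of $\h_F$ is the restriction of an element of $\h_{F'}$. Thus the induced structure is admissible.

Let $c$ be the projection onto a simple ideal of $F'$. It commutes with $\h_{F'}$, hence with $p|_{F'}$. Its restriction to $F$ belongs to $\h_F$ and commutes with $\h_F$. It therefore preserves each simple ideal of $F$, and acts on it as $0$ or $1$ by Schur's lemma.
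\end{proof}

\section{Proof of Theorem \ref{THM2}, the whole range}\label{secglue}

Let $(p_n)$ be given by Proposition \ref{exhaust}. Put $F_n=\Ran(p_n)$ and $X_0=\bigcup_nF_n$.

\subsection{A triple product on $X_0$}

By Lemma \ref{restrict}, each simple ideal $I_n$ of some $F_n$ is the first term of a chain $I_n\subset I_{n+1}\subset\cdots$, where $I_m$ is a simple ideal of $F_m$. Two such chains either coincide eventually, or have distinct terms at every level. Choose one chain $(I_{i,m})_m$ in each class of eventually equal chains, and put $Z_i=\bigcup_mI_{i,m}$. Then $X_0$ is the algebraic direct sum of the $Z_i$.

By Lemmas \ref{restrict} and \ref{unique} (3), we can rescale the structures on the $I_{i,m}$ one after the other, so that each extends the previous one. This defines an inner product and a triple product on each $Z_i$, and we give $X_0$ their direct sum.

For fixed $n$ and large $m$, the space $F_n$ lies in the sum of the ideals $I_{i,m}$. On this sum, our structure agrees with an admissible structure of $F_m$. By Lemma \ref{restrict}, the structure of $X_0$ restricts to an admissible structure on every $F_n$, and every $p_n$ is an orthogonal projection on $X_0$.

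Consequently, the maps defined by (\ref{defkappa}) on the spaces $F_n$ are restrictions of a single map $\kappa:X_0\to\E'$. Since $p_n\to1$ strongly,
\begin{equation}\label{kerP}
\Ker(P)=\{x\in\E:\ \Tr(x\kappa(w)^*)=0\text{ for all }w\in X_0\}.
\end{equation}

\subsection{The essential part}

By Lemma \ref{kappa}, we may apply Lemma \ref{density} to $X_0$ and $\kappa$. We keep its notation, and we put
\[l=\sum_{t>0}l_t,\qquad r=\sum_{t>0}r_t,\qquad\Gamma(x)=lxr.\]
For $z\in X_0$, we have $lz=zr$ and
\begin{equation}\label{Gamma}
\Gamma z=\sum_{t>0}z_t,\qquad\Gamma\kappa(z)=\sum_{t>0}tz_t.
\end{equation}
Moreover $z-\Gamma z=zr_0$, and $\kappa(w)r_0=0$ for all $w$. By (\ref{kerP}), $P\Gamma z=z$. By density, $lx=xr$ on $X$ and $P\Gamma P=P$. Therefore $\Gamma$ is isometric on $X$, and $P_0=\Gamma P\Gamma$ is a contractive projection with
\begin{equation}\label{P0}
\Ran(P_0)=\overline{\Gamma X_0},\qquad\Ker(P_0)=\Ker(P\Gamma)=(\Gamma\kappa(X_0))_\perp,
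\end{equation}
where the last space is the annihilator in $\E$.

For $x\in X$, the vectors $x$, $\Gamma x$ and $\frac12(x+\Gamma x)$ have the same norm. If $\E$ is strictly convex, it follows that $\Gamma P=P$. If $\E$ is smooth, a contractive projection is determined by its range, because its kernel is the annihilator of the norming functionals of the elements of the range. As $P\Gamma$ is a contractive projection onto $X$, we then have $P\Gamma=P$. This proves (1).

\subsection{The maps $\pi_{ik}$}

Let $z,w$ be disjoint elements of some $F_n$. By Lemmas \ref{unique} (2) and \ref{kappa}, $z\kappa(w)^*=0$ and $\kappa(w)^*z=0$. By (\ref{eqdensity}),
\[t\,z_tw_t^*=l_tz\kappa(w)^*=0,\qquad t\,w_t^*z_t=\kappa(w)^*zr_t=0.\]
So for $t>0$, the map $z\mapsto z_t$ takes disjoint elements to disjoint operators. In particular the spaces $l_tZ_i$, indexed by the pairs $(i,t)$ with $t>0$, are pairwise operator-disjoint.

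Fix $i$. Suppose first that all the $I_{i,m}$ have rank one. We take for $\pi_{ik}$ the nonzero maps among $z\in Z_i\mapsto z_t$, $t>0$, with $\alpha_{ik}=1$ and $\beta_{ik}=t$.

Otherwise, $I_{i,m}$ has rank at least two for all large $m$. We apply Proposition \ref{preserver} to $z\mapsto z_t$ on these $I_{i,m}$. By uniqueness, the resulting decompositions extend one another. Thus
\[z_t=\sum_{s>0}s\,\pi^{t}_{s}(z),\qquad z\in Z_i,\]
where the $\pi^t_s:Z_i\to\M\cap K(H)$ are triple homomorphisms with pairwise operator-disjoint ranges. We take for $\pi_{ik}$ the nonzero maps among the $\pi^t_s$, $t>0$, with $\alpha_{ik}=s$ and $\beta_{ik}=ts$. There is at least one of them, because $\Gamma$ is injective on $X$. Each of them is isometric for the norm $s_1$.

In both cases, Lemma \ref{chain} identifies the triple $Z_i$ with a dense subtriple of an elementary factor $J_i$. From now on, the singular values and the rank of an element of $Z_i$ are computed in $J_i$. By (\ref{Gamma}),
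\begin{equation}\label{onZ}
\Gamma z=\sum_k\alpha_{ik}\pi_{ik}(z),\qquad\Gamma\kappa(z)=\sum_k\beta_{ik}\pi_{ik}(z),\qquad z\in Z_i.
\end{equation}

\subsection{The norm}

Let $z=\sum_iz_i$ and $z'=\sum_iz_i'$ be elements of $X_0$ such that $z_i,z'_i\in Z_i$ have the same singular values for every $i$. By Lemma \ref{chain} (1) and (T2), $z$ and $z'$ lie in the same orbit of $\Inn(F_m)$ for large $m$. By admissibility, this group preserves both the norm inherited from $\E$ and the inner product. Also, $\|\kappa(z)\|'$ is the norm of the functional $\langle\cdot,z\rangle$ on $F_m$. Hence
\begin{equation}\label{invariant}
\|z\|=\|z'\|,\qquad\|\kappa(z)\|'=\|\kappa(z')\|'.
\end{equation}
In particular, these norms are constant on the minimal tripotents of $J_i$ which belong to $Z_i$. By the triangle inequality, there are constants $c_i$ with
\begin{equation}\label{tracebound}
\|z\|+\|\kappa(z)\|'\leq c_i\sum_js_j(z),\qquad z\in Z_i.
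\end{equation}
It follows that the $\pi_{ik}$ are bounded in the rank one case too. So all the $\pi_{ik}$ extend by continuity to $J_i$, and (2) holds.

Let $z\in J_i^0$. By Lemma \ref{chain} (2), $z$ is the limit in $J_i$ of a sequence $z^{(n)}\in Z_i$ of bounded rank. By (\ref{tracebound}), the limits
\[\Phi_i(z)=\lim_n\Gamma z^{(n)}\in\E,\qquad\Psi_i(z)=\lim_n\Gamma\kappa(z^{(n)})\in\E'\]
exist and do not depend on the sequence. They are linear in $z$. Multiplying (\ref{onZ}) by the mutually orthogonal left supports of the spaces $\pi_{ik}(Z_i)$ and passing to the limit, we get $\Phi_i=\sum_k\alpha_{ik}\pi_{ik}$ and $\Psi_i=\sum_k\beta_{ik}\pi_{ik}$. Now (3) follows from (\ref{P0}).

Finally, we may choose each $z^{(n)}$ with the same singular values as $z$. Since $\Gamma$ is isometric on $X$, (4) follows from (\ref{invariant}). This completes the proof of Theorem \ref{THM2}. \qed

\section{Proofs of the converse statements and of the corollaries}\label{secrest}

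\begin{proof}[Proof of Theorem \ref{THM1}]
The direct implication follows from Theorem \ref{THM2}. Conversely, consider a Cartan space built on factors $J_i\subset K(H_i)$, where a rectangular factor is viewed as a corner. Let $m_i$ be the rank, as operators, of the minimal tripotents of $J_i$. Put $\M=\bigoplus_i^\infty B(H_i)$. The orthogonal projection $Q$ for the Hilbert--Schmidt inner product maps $\M^0$ onto $\bigoplus_iJ_i^0$, as one sees on each of the four types. For $x\in\M^0$, set
\[N(x)=\sup\{\|Q(axb)\|:\ a,b\in\M,\ \|a\|_\infty\leq1,\ \|b\|_\infty\leq1\}.\]

Let $w=Q(axb)$ be one of these elements, and write $w_i=\sum_js_j(w_i)e_{ij}$. By Ky Fan's inequality, the number
\[m_i\sum_{j\leq n}s_j(w_i)=\Tr\Big(axb\sum_{j\leq n}e_{ij}^*\Big)\]
is at most the sum of the $nm_i$ largest usual singular values of $x_i$. Hence $N(x)$ is finite. After normalization, $N$ is the norm of a unitary ideal over $\M$.

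If $x\in\bigoplus_iJ_i^0$, the same inequality says that $(s_j(w_i))_j$ is weakly majorized by $(s_j(x_i))_j$ for every $i$. It is therefore a convex combination of signed permutations of $(s_j(x_i))_j$. Thus $w$ is a convex combination of elements with the same singular values as $x$, and $\|w\|\leq\|x\|$. So $N$ extends the norm of the Cartan space. Finally, $N(Qx)=\|Qx\|\leq N(x)$ for all $x\in\M^0$, so $Q$ extends to a contractive projection onto the Cartan space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM3}]
Denote the two spaces on the right of (\ref{ranker}) by $X$ and $Y$. For a minimal tripotent $e\in J_i$, define a linear form $\varphi_e$ by $\{e,w,e\}=\overline{\varphi_e(w)}\,e$.

Let $(e_{ij})_j$ be any maximal family of disjoint minimal tripotents in $J_i$. There are orthonormal systems $(\xi_\omega)$ and $(\eta_\omega)$, indexed by $\Omega=\bigcup\Omega_{ijk}$, such that the operators $x_\omega=\langle\cdot,\eta_\omega\rangle\xi_\omega$ satisfy $\pi_{ik}(e_{ij})=\sum_{\omega\in\Omega_{ijk}}x_\omega$. On sequences supported in $\Omega$, the map $\Delta(\lambda)=\sum_\omega\lambda_\omega x_\omega$ is isometric from $E$ into $S^E$, and from $E^*$ into $(S^E)'$. It takes $a_{ij}$ to $\Phi_i(e_{ij})$ and $b_{ij}$ to $\Psi_i(e_{ij})$.

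Apply $\pi_{ik}$ to the identity defining $\varphi_{e_{ij}}$, and take the coefficient at $(\eta_\omega,\xi_\omega)$, for $\omega\in\Omega_{ijk}$. This gives the first of the following formulas, and the second one follows by summation:
\begin{equation}\label{coeff}
\Tr(x_\omega\Psi_i(w)^*)=\beta_{ik}\overline{\varphi_{e_{ij}}(w)},\qquad\Tr(\Phi_i(e_{ij})\Psi_i(w)^*)=\overline{\varphi_{e_{ij}}(w)}.
\end{equation}
So $x_\omega-\beta_{ik}\Phi_i(e_{ij})\in Y$. If $P$ is a contractive projection with range $X$ and kernel $Y$, we deduce that $P\Delta=\Delta R$ on finite sequences supported in $\Omega$. Hence $R$ is a contraction.

Conversely, assume that $R$ is a contraction. Let $x=\sum_i\Phi_i(z_i)$ with $(z_i)\in\bigoplus_iJ_i^0$. For a suitable choice of the $e_{ij}$, we have $x=\Delta(\xi)$, where $\xi$ is a finite linear combination of the $a_{ij}$ with positive coefficients. Let $\zeta\geq0$ be a norming functional of $\xi$ vanishing off the support of $\xi$. Since $R\xi=\xi$, the functional $R^*\zeta$ is also norming, and it is a finite linear combination of the $b_{ij}$. Then $\Delta(R^*\zeta)$ norms $x$ and annihilates $Y$. By density,
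\[\|x\|\leq\|x+y\|,\qquad x\in X,\ y\in Y.\]

It remains to show that $X+Y$ is dense in $S^E$. Let $x$ be a finite rank operator which is annihilated on the left by all but finitely many of the left supports of the spaces $\Phi_i(J_i^0)$. Such operators are dense in $S^E$. The functional $w\mapsto\Tr(\Psi_i(w)x^*)$ is bounded on $J_i$, and it is zero for all but finitely many $i$. By trace duality, it has the form $\sum_n\lambda_{in}\varphi_{f_{in}}$, with minimal tripotents $f_{in}\in J_i$ and $\sum_n|\lambda_{in}|<\infty$. The second formula in (\ref{coeff}) holds for any minimal tripotent, so
\[x-\sum_{i,n}\overline{\lambda_{in}}\,\Phi_i(f_{in})\in Y.\]
The series converges absolutely in $X$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orlicz}]
We use the notation of Section \ref{secglue}. Let $J_i$ have rank one. A nonzero $z\in I_{i,m}$ spans the eigenspace of $D(z,z)\in\Her(F_m)$ for its largest eigenvalue. By Lemma \ref{average} (1), the orthogonal projection of $F_m$ onto $\Cdb z$ is contractive. This means that
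\[\|z\|\,\|\kappa(z)\|'\leq\langle z,z\rangle=\Tr(\Phi_i(z)\Psi_i(z)^*).\]
Hence $\Psi_i(z)$ is a positive multiple of a norming functional of $\Phi_i(z)$. By continuity, this holds for all nonzero $z\in J_i$.

Write $z_t=l_t\Phi_i(z)$ for $z\in J_i$, and consider only those $t$ for which this map is nonzero. The set $\Sigma=\{z\in J_i:\|\Phi_i(z)\|=1\}$ is a sphere of the Hilbert space $J_i$. For $z\in\Sigma$, the operators $\Phi_i(z)=\sum_t z_t$ and $\Psi_i(z)=\sum_t tz_t$ have a common Schmidt decomposition, with nonzero coefficients $\sigma_n$ and $t_n\sigma_n$. The sequence $(\sigma_n)$ maximizes $\sum_nt_n\sigma_n\xi_n$ under the constraint $\sum_n\phi(|\xi_n|)=1$. By varying two coordinates at a time, we find $c(z)>0$ such that
\[\phi'(\sigma_n)/\sigma_n=c(z)\,t_n\quad\text{for all }n.\]
By strict monotonicity, each $z_t$ is a multiple of a partial isometry. Its rank is locally constant on the connected set $\{z\in J_i:z_t\neq0\}$, so it has a constant value $m_t$ there.

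By Baire's theorem, the elements $z\in\Sigma$ such that $z_t\neq0$ for all $t$ are dense in $\Sigma$. For these elements, the numbers $\sigma_t=\|z_t\|_\infty$ satisfy
\[\phi'(\sigma_t)/\sigma_t=c(z)\,t,\qquad\sum_tm_t\phi(\sigma_t)=1.\]
A change of $c(z)$ would move all the $\sigma_t$ strictly in the same direction, which the second equation forbids. So each $\|z_t\|_\infty$ is constant on $\Sigma$. A positive multiple of $z\mapsto z_t$ therefore takes the unit vectors of $J_i$ to nonzero partial isometries. It is an injective triple homomorphism, and we use it as $\pi_{ik}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{positive}]
The operator $h=\sum_n2^{-n}P(g_n)/\|g_n\|$ is a positive element of $X$. The positive operators dominated by a multiple of some $g_n$ span a dense subspace of $S^E$. Hence the support of $h$ dominates the left and right supports of all elements of $X$, and in particular it dominates $l_t$ and $r_t$.

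By (\ref{eqdensity}) and continuity, $l_th=hr_t$. Thus $l_th^2=hr_th$ is self-adjoint, so $l_t$ commutes with $h$. Then $h(l_t-r_t)=0$, and $l_t=r_t$. Consequently $l=r$, and each $l_t$ commutes with $X$.

For $z\in X_0$, put $j(z)=\sum_{t>0}t^{1/2}z_t$. By (\ref{eqdensity}) and (\ref{defkappa}),
\[\sum_{t>0}t\,\|z_t\|_2^2=\Tr(z\kappa(z)^*)=\langle z,z\rangle.\]
So $j$ is an isometry from the inner product space $X_0$ into $S^2(lH)$. Let $Q_n$ be the orthogonal projection onto $j(F_n)$, and let $Q$ be the strong limit of the $Q_n$. The elements of $\Ran(Q)$ commute with the $l_t$.

Let $x$ be as in the statement, and put $x'=d^{1/4}xd^{1/4}$. For $w\in F_n$,
\[\Tr(x'j(w)^*)=\sum_{t>0}t\Tr(xw_t^*)=\Tr(x\kappa(w)^*)=\langle p_nPx,w\rangle.\]
Hence $Q_nx'=j(p_nPx)$. Multiplying by $l_t$ and letting $n\to\infty$, we get
\[l_tQ(x')l_t=t^{1/2}\,l_tP(x)l_t,\qquad t>0.\]
This is the required formula. It shows that $Q(x')\geq0$ when $x\geq0$. These operators $x'$ are dense in the positive cone of $S^2(lH)$, so $Q$ is positive.
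\end{proof}

\end{document}
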